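\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fN}{{\mathfrak N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Isomorphism Classes without Class Field Theory]
{Counting Isomorphism Classes of Extensions of $p$-adic Fields
without Class Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a finite extension of $\Q_p$, and let $\fI(F,f,e)$ count
the extensions of $F$ with residue degree $f$ and ramification index
$e$ up to isomorphism. Hou and Keating gave formulas for this number
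when $p^2\nmid e$ and, under extra hypotheses, when $p^2\parallel e$.
Their proof and the later, shorter proof of Monge both rest on local
class field theory. We give a short proof from Kummer theory and
Krasner's formula. Its main step writes $\fI(F,f,e)$ as a sum of
numbers $\fI(S,1,p^m)$, where $S$ runs over the fixed fields of the
automorphisms of tame extensions of $F$. We also correct the two main
formulas in the arXiv version of Hou and Keating's paper.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Throughout, $\Omega$ is an algebraic closure of $\Q_p$, and a
\emph{$p$-adic field} is a subfield of $\Omega$ of finite degree over
$\Q_p$. For such a field $F$, write $\cE(F,f,e)$ for the set of
$p$-adic fields $K\supset F$ with residue degree $f$ and ramification
index $e$ over $F$. This set has $\fN(F,f,e)$ elements, which fall
into $\fI(F,f,e)$ classes under $F$-isomorphism. We always write
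$e=p^me_0$ with $p\nmid e_0$. Krasner \cite{Kra} found $\fN(F,f,e)$ by
counting Eisenstein polynomials (see also \cite{Ser}). We need two of
his values: for any $p$-adic field $S$, with $Q=p^{[S:\Q_p]}$,
\begin{equation} \label{Krasner}
\begin{split}
\fN(S,1,p)&=p\,(pQ-p+1),\\
\fN(S,1,p^2)&=p^2\bigl(p^2Q^{p+1}-(p^2-p)Q^p-p+1\bigr).
\end{split}
\end{equation}
Since $K\in\cE(F,f,e)$ has $fe/|\Aut(K/F)|$ conjugates over $F$, we
have
\begin{equation} \label{pairs}
fe\cdot\fI(F,f,e)=\bigl|\{(K,\delta):K\in\cE(F,f,e),\
\delta\in\Aut(K/F)\}\bigr|.
\end{equation}

Hou and Keating \cite{HK} evaluated (\ref{pairs}) for $p^2\nmid e$,
and in part for $p^2\parallel e$, by determining the groups
$\Aut(K/F)$. The simplest proof known to us is that of Monge
\cite{Mon}, whose theorem covers every $e$. He rewrites (\ref{pairs})
as a count of cyclic extensions of intermediate fields; this device
also appears in work of Mednykh \cite{Med}. He then uses the
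reciprocity and existence theorems of local class field theory to
count the cyclic extensions with each residue degree and ramification
index, and adds correction terms for the roots of unity in the
intermediate fields.

We take the same first step. After it, a translation in the character
group removes the tame part of the problem and gives
\begin{equation} \label{descent}
\fI(F,f,e)=\frac1{fe_0}\sum_{T\in\cE(F,f,e_0)}\
\sum_{\gamma\in\Aut(T/F)}\fI(T^\gamma,1,p^m),
\end{equation}
where $T^\gamma$ is the fixed field of $\gamma$. This identity is in
the spirit of Shintani descent, and we have not seen it stated before.
It leaves only the numbers $\fI(S,1,p)$ and $\fI(S,1,p^2)$ to be
found, and Kummer theory in degree $p$ suffices for these. Thus the
proof uses no class field theory, and the only cyclic extensions it
has to count are totally ramified of $p$-power degree. Its other
inputs are (\ref{Krasner}), which both earlier proofs also quote, and
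textbook facts on units and tame extensions \cite{FV}.

The main results of \cite{HK} are Theorems 5.6 and 10.1, and neither
is correct exactly as printed. A congruence is missing from the first.
The second contains extra terms, and its value need not be an integer.
We prove the corrected statements for all $F$, $f$, $e$ allowed in
\cite{HK}, and describe the differences in Remarks \ref{fix1} and
\ref{fix2}. These comments refer to the arXiv version of \cite{HK}; we
have not compared it with the journal version.

Section~\ref{prep} counts characters of $p$-power order, and
Section~\ref{reduce} proves (\ref{descent}). Section~\ref{p0} treats
the tame case and lists the pairs $(T,\gamma)$ in the coordinates of
\cite{HK}. The two main theorems are deduced in Sections \ref{p1} and
\ref{p2}.

For a $p$-adic field $M$ we put $n_M=[M:\Q_p]$ and
$G_M=\Gal(\Omega/M)$. The wild inertia subgroup of $G_M$ is $P_M$, a
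pro-$p$ group. We let $\zeta_p\in\Omega$ be a primitive $p$th root of
unity, and set $z_M=p$ if $\zeta_p\in M$ and $z_M=1$ otherwise. An
extension is \emph{wild} if it is totally ramified and its degree is a
power of $p$, possibly $1$. Every finite extension $K/F$ has a unique
intermediate field $T$ with $T/F$ tame and $K/T$ wild; we call $T$ the
\emph{tame part} of $K/F$. Finally, $(a,b)$ is the greatest common
divisor of integers $a$ and $b$, and $\phi$ is Euler's function.

\section{Preparatory Results about Characters} \label{prep}

Let $X_M$ be the group of continuous homomorphisms $G_M\to\Q/\Z$, and
let $X_M[d]$ be the subgroup killed by $d$. For $\chi\in X_M$, let
$M_\chi$ be the fixed field of $\ker\chi$. Call $\chi$ \emph{tame} if
$\chi(P_M)=0$. A tame character of $p$-power order is unramified, so
such characters form a group isomorphic to $\Q_p/\Z_p$. Consequently
\emph{the group of tame characters is $p$-divisible, and exactly $p$
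of its elements are killed by $p$}.

Both lemmas below are known. The first is a standard application of
Kummer theory (cf.\ \cite{Dal}). The second follows from a theorem of
Shafarevich \cite{Sha}, and our proof is a linear form of his
comparison of numbers of generators.

\begin{lem} \label{kummer}
For every $p$-adic field $M$ we have $|X_M[p]|=z_M\,p^{n_M+1}$.
\end{lem}

\begin{proof}
Let $L=M(\zeta_p)$ and $\Delta=\Gal(L/M)$, and let
$\theta:\Delta\to\Z_p^\times$ be the character giving the action on
$\zeta_p$. Since $p\nmid|\Delta|$, restriction identifies $X_M[p]$
with $X_L[p]^\Delta$. Kummer theory identifies the latter with the
$\theta$-eigenspace of $L^\times/(L^\times)^p$. If $U$ is the group of
principal units of $L$, the valuation gives an exact sequence
\[
1\to U/U^p\to L^\times/(L^\times)^p\to\Z/p\Z\to0,
\]
which stays exact on $\theta$-eigenspaces. The eigenspace of $\Z/p\Z$
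has order $z_M$, because $\theta$ is trivial just when $\zeta_p\in M$.
The eigenspace $U_\theta$ is a direct summand of the finitely
generated $\Z_p$-module $U$. The logarithm and the normal basis
theorem give $U\otimes_{\Z_p}\Q_p\cong L\cong\Q_p[\Delta]^{n_M}$, so
$U_\theta$ has rank $n_M$. Its torsion subgroup is cyclic and contains
$\zeta_p$. Hence $|U_\theta/U_\theta^p|=p^{n_M+1}$.
\end{proof}

\begin{lem} \label{divisible}
If $\zeta_p\notin M$ then $X_M=pX_M$. Hence
$|X_M[p^k]|=p^{k(n_M+1)}$ for all $k\ge0$.
\end{lem}

\begin{proof}
It suffices to divide a character $\chi$ of order $p^k>1$ by $p$. Put
$L=M_\chi$. Then $\zeta_p\notin L$, so $V=X_L[p]$ has dimension
$p^kn_M+1$ by Lemma~\ref{kummer}. A generator $\delta$ of $\Gal(L/M)$
satisfies $(\delta-1)^{p^k}=0$ on $V$, so its fixed space $V^\delta$
has dimension at least $p^{-k}\dim V>n_M$. The restriction map
$X_M[p]\to V^\delta$ kills $p^{k-1}\chi$, so its image has dimension
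at most $n_M$. Choose $\eta\in V^\delta$ outside this image.

Because $\eta$ is invariant, $G_L/\ker\eta$ is a central subgroup of
$G_M/\ker\eta$ with cyclic quotient. So $G_M/\ker\eta$ is abelian, and
$\eta$ extends to some $\tilde\eta\in X_M$. As $p\tilde\eta$ vanishes
on $G_L$, we have $p\tilde\eta=c\chi$ with $c\in\Z$. If $p\mid c$,
then $\tilde\eta-(c/p)\chi$ is an element of $X_M[p]$ extending
$\eta$, contrary to our choice. Thus $p\nmid c$, and $\chi\in pX_M$.
The order of $X_M[p^k]$ now follows from Lemma~\ref{kummer} by
induction on $k$.
\end{proof}

For $k\ge0$ define
\begin{equation}
a_k(M)=\bigl|\{\chi\in X_M:p^k\chi=0,\ |\chi(P_M)|=p^k\}\bigr|.
\end{equation}

\begin{cor} \label{ak}
(i) We have $a_0(M)=1$ and $a_1(M)=p\,(z_Mp^{n_M}-1)$.

(ii) If $\zeta_p\notin M$ and $k\ge1$, then
$a_k(M)=p^k\,(p^{kn_M}-p^{(k-1)n_M})$.
\end{cor}

\begin{proof}
Let $k\ge1$. A character $\chi\in X_M[p^k]$ is left out of $a_k(M)$
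exactly when $p^{k-1}\chi$ is one of the $p$ tame characters killed by
$p$. Each of these is divisible by $p^{k-1}$, so
$a_k(M)=|X_M[p^k]|-p\,|X_M[p^{k-1}]|$. Now apply the two lemmas.
\end{proof}

\section{Reduction to Wild Extensions} \label{reduce}

A character $\chi\in X_M$ singles out the generator $\delta_\chi$ of
$\Gal(M_\chi/M)$ on which it takes the value $1/[M_\chi:M]$. The map
\begin{equation} \label{bij}
(M,\chi)\longmapsto(M_\chi,\delta_\chi)
\end{equation}
is a bijection from the pairs with $M\supset F$ to the pairs
$(K,\delta)$ with $\delta\in\Aut(K/F)$; one recovers $M$ as
$K^\delta$.

\begin{thm} \label{reduction}
Formula (\ref{descent}) holds for all $F$, $f$, and $e$. Moreover, for
every $p$-adic field $S$,
\begin{equation} \label{wild}
p^m\,\fI(S,1,p^m)=\sum_{j+k=m}\ \sum_{M\in\cE(S,1,p^j)}a_k(M).
\end{equation}
\end{thm}

\begin{proof}
By (\ref{pairs}) and (\ref{bij}), $fe\cdot\fI(F,f,e)$ is the number of
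pairs $(M,\chi)$ with $M\supset F$ and $M_\chi\in\cE(F,f,e)$. Given
any $M\supset F$ and $\chi\in X_M$, let $S$ be the tame part of $M/F$,
and put $p^j=[M:S]$ and $p^k=|\chi(P_M)|$. Then $p^k\chi$ is tame.
Since $M/S$ is wild we have $G_M/P_M=G_S/P_S$, so $p^k\chi$ is the
restriction of a unique tame character $\psi\in X_S$. Put $T=S_\psi$,
so that $M_{p^k\chi}=MT$, and consider the tower
\[
F\subset T\subset MT\subset M_\chi.
\]
The first step is tame, and the second is wild of degree $p^j$. The
third is wild of degree $p^k$, because $\chi$ maps its Galois group
isomorphically onto $p^{-k}\Z/\Z=\chi(P_M)$. Hence
$M_\chi\in\cE(F,f,e)$ if and only if $T\in\cE(F,f,e_0)$ and $j+k=m$.

Now fix a tame extension $S/F$, a tame character $\psi\in X_S$, a
field $M\in\cE(S,1,p^j)$, and $k\ge0$. The characters which give rise
to these data are the solutions $\chi\in X_M$ of
\[
p^k\chi=\psi|_{G_M},\qquad|\chi(P_M)|=p^k.
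\]
Choose a tame $\psi'\in X_M$ with $p^k\psi'=\psi|_{G_M}$. Then
$\chi\mapsto\chi-\psi'$ carries these solutions bijectively onto the
solutions for $\psi=0$. So there are $a_k(M)$ of them, whatever $\psi$
may be.

By (\ref{bij}) again, the pairs $(S,\psi)$ with
$S_\psi\in\cE(F,f,e_0)$ correspond to the pairs $(T,\gamma)$ in
(\ref{descent}), with $S=T^\gamma$. Writing $W(S)$ for the right side
of (\ref{wild}), we conclude that
\begin{equation} \label{W}
fe\cdot\fI(F,f,e)=\sum_{(T,\gamma)}W(T^\gamma).
\end{equation}
When $(F,f,e)=(S,1,p^m)$ the only pair is $(S,\mathrm{id})$, and
(\ref{W}) becomes (\ref{wild}). Substituting (\ref{wild}) into
(\ref{W}) gives (\ref{descent}).
\end{proof}

\section{The Case $p\nmid e$} \label{p0}

We now list the pairs $(T,\gamma)$. This is a routine computation in
the tame Galois group, and it follows \cite[\S\S4--5]{HK}. We include
it so that our formulas can be compared with theirs term by term.

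Let $q$ be the order of the residue field of $F$, and let $f_p$ and
$e_p$ be the residue degree and ramification index of $F(\zeta_p)/F$.
Put $b=(e_0,q^f-1)$, and choose $u\in\Z$ with
$e_0u\equiv b\pmod{q^f-1}$. For $0\le h<e_0$, let $c_h$ be the least
positive integer with $b\mid(q^{c_h}-1)h$; it divides $f$. For
$0\le i<b$ and $0\le j<f/c_h$, define the integers
\begin{gather*}
v_h=\frac{e_0u-b}{q^f-1}\cdot\frac{(q^{c_h}-1)h}{b},\qquad
r=\frac{e_0i}{b}+\frac{q^{c_hj}-1}{q^{c_h}-1}\,v_h,\qquad
s=\frac f{(f,c_hj)},\\
t=i\sum_{l=0}^{s-1}q^{lc_hj}+\frac{uhc_hj}{(f,c_hj)},\qquad
o(h,i,j)=\frac{sb}{(b,t)}.
\end{gather*}

\begin{prop} \label{tame}
The pairs $(T,\gamma)$ with $T\in\cE(F,f,e_0)$ and
$\gamma\in\Aut(T/F)$ can be indexed by the triples $(h,i,j)$ above so
that the following hold.

(i) The order of $\gamma$ is $o(h,i,j)$.

(ii) We have $\zeta_p\in T^\gamma$ if and only if
\begin{equation} \label{zeta}
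e_p\mid e_0,\quad f_p\mid f,\quad f_p\mid c_hj,\quad
-h\equiv\frac f{f_p}\ \text{ and }\ r\equiv\frac{c_hj}{f_p}\pmod{e_p}.
\end{equation}
\end{prop}

\begin{proof}
The inertia subgroup of $\Gamma=G_F/P_F$ is procyclic, isomorphic to
$\prod_{\ell\ne p}\Z_\ell$. If $\sigma$ generates it and $\tau$ is any
lift of Frobenius, then
$\Gamma=\langle\sigma\rangle\rtimes\langle\tau\rangle$ with
$\tau\sigma\tau^{-1}=\sigma^q$ \cite{Iwa}. Here angle brackets denote
closed subgroups. Under a surjection of procyclic groups, every
generator lifts to a generator. So we may choose $\tau$ to generate
the cyclic group $\Gal(F(\zeta_p)/F)$, and then choose $\sigma$ to act
on $\zeta_p$ as $\tau^{-f_p}$ does. With these choices,
\begin{equation} \label{fixes}
\sigma^x\tau^y\text{ fixes }\zeta_p\iff
f_p\mid y\ \text{ and }\ x\equiv y/f_p\pmod{e_p}.
\end{equation}

The fields in $\cE(F,f,e_0)$ are the fixed fields $T_h$ of the $e_0$
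subgroups $\Gamma_h=\langle\sigma^{e_0},\sigma^{-h}\tau^f\rangle$, and
$\Aut(T_h/F)$ is the normalizer of $\Gamma_h$ modulo $\Gamma_h$.
Conjugation by $\sigma^x\tau^c$ sends $\sigma^{-h}\tau^f$ to
$\sigma^{x-hq^c-xq^f}\tau^f$. So $\sigma^x\tau^c$ normalizes
$\Gamma_h$ if and only if
\[
(q^f-1)x\equiv(1-q^c)h\pmod{e_0}.
\]
This is solvable for $x$ exactly when $c_h\mid c$. For $c=0$ the
solutions are the multiples of $e_0/b$, and for $c=c_h$ one solution
is $v_h$. Put $\mu=\sigma^{e_0/b}$ and $\nu=\sigma^{v_h}\tau^{c_h}$.
Then each element of $\Aut(T_h/F)$ is represented by exactly one of
the products $\gamma=\mu^i\nu^j=\sigma^r\tau^{c_hj}$.

In $\Aut(T_h/F)$ the element $\mu$ has order $b$, and we have
$\nu\mu\nu^{-1}=\mu^{q^{c_h}}$ and
\[
\nu^{f/c_h}=\sigma^{(e_0u/b-1)h}\tau^f
=\mu^{uh}\cdot\sigma^{-h}\tau^f=\mu^{uh}.
\]
The first power of $\gamma$ in $\langle\mu\rangle$ is $\gamma^s$, and
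these relations give $\gamma^s=\mu^t$. This proves (i). For (ii),
apply (\ref{fixes}) to the generators $\sigma^{e_0}$,
$\sigma^{-h}\tau^f$, $\sigma^r\tau^{c_hj}$ of the subgroup which fixes
$T_h^\gamma$.
\end{proof}

For $m=0$ every term of (\ref{descent}) equals $1$, and we recover
\cite[Proposition~4.1]{HK}.

\begin{cor}
If $p\nmid e$, then
$\displaystyle\fI(F,f,e)=\frac be\sum_{h=0}^{e-1}\frac1{c_h}$.
\end{cor}

\section{The Case $p\parallel e$} \label{p1}

Let $S$ be a $p$-adic field and put $Q=p^{n_S}$. By (\ref{wild}) we
have $p\,\fI(S,1,p)=\fN(S,1,p)+a_1(S)$. Hence (\ref{Krasner}) and
Corollary~\ref{ak}(i) give
\begin{equation} \label{degp}
\fI(S,1,p)=(pQ-p+1)+(z_SQ-1)=(p+z_S)Q-p.
\end{equation}

\begin{thm} \label{main1}
Let $F$ be a $p$-adic field and let $e=pe_0$ with $p\nmid e_0$. In the
notation of Section~\ref{p0},
\begin{equation*}
\fI(F,f,e)=\frac1{fe}\sum_{h=0}^{e_0-1}\Biggl(-\frac{p^2bf}{c_h}+
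\sum_{i=0}^{b-1}\sum_{j=0}^{f/c_h-1}(p^2+\omega_{hij})\,
p^{n_Fe_0f/o(h,i,j)}\Biggr),
\end{equation*}
where $\omega_{hij}=p^2$ if (\ref{zeta}) holds and $\omega_{hij}=p$
otherwise.
\end{thm}

\begin{proof}
Substitute (\ref{degp}) into (\ref{descent}). By
Proposition~\ref{tame}, the field $S=T^\gamma$ indexed by $(h,i,j)$
has $n_S=n_Fe_0f/o(h,i,j)$ and $pz_S=\omega_{hij}$.
\end{proof}

\begin{rem} \label{fix1}
In \cite{HK} the quotient $c_hj/f_p$ in (\ref{zeta}) is written as
$(q^{c_hj}-1)/(q^{f_p}-1)$. The two are congruent modulo $e_p$, since
$F(\zeta_p)/F$ is abelian and so $e_p\mid q-1$. Thus
Theorem~\ref{main1} is \cite[Theorem~5.6]{HK} with the congruence
$-h\equiv f/f_p$ added to item (vii). That congruence says that
$\zeta_p\in T_h$. It is derived in \cite[\S5]{HK}, but omitted from
the final statement. It is needed: $\fI(\Q_3,1,6)=51$, while the
formula without it gives $60$.
\end{rem}

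\section{The Case $p^2\parallel e$} \label{p2}

Let $S$ be a $p$-adic field with $\zeta_p\notin S$, and put
$Q=p^{n_S}$. No wild extension of $S$ contains $\zeta_p$, so
(\ref{wild}) and Corollary~\ref{ak}(ii) give
\[
p^2\,\fI(S,1,p^2)=\fN(S,1,p^2)+\fN(S,1,p)\cdot p\,(Q^p-1)+p^2(Q^2-Q).
\]
By (\ref{Krasner}) this says that $\fI(S,1,p^2)=\Phi(Q)$, where
\begin{equation} \label{Phi}
\Phi(Q)=(p^2+p)Q^{p+1}-(p^2-1)Q^p+Q^2-(p+1)Q.
\end{equation}

\begin{thm} \label{main2}
Let $F$ be a $p$-adic field and let $e=p^2e_0$ with $p\nmid e_0$.

(i) If $f_p\nmid f$ or $e_p\nmid e_0$, then
\[
\fI(F,f,e)=\frac1{fe_0}\sum_{h=0}^{e_0-1}\sum_{i=0}^{b-1}
\sum_{j=0}^{f/c_h-1}\Phi\bigl(p^{n_Fe_0f/o(h,i,j)}\bigr).
\]

(ii) Assume, as in \cite[Theorem~10.1]{HK}, that $(q^f-1,e_0)=1$ and
that $f_p\nmid f$ or $e_p>1$. Then
\[
\fI(F,f,e)=\frac1f\sum_{d\mid f}\phi(d)\,
\Phi\bigl(p^{n_Fe_0f/d}\bigr).
\]
\end{thm}

\begin{proof}
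Under the hypothesis of (i), no field $T^\gamma$ contains $\zeta_p$.
So (i) follows from (\ref{descent}), (\ref{Phi}), and
Proposition~\ref{tame}(i). In (ii) we have $(e_p,e_0)=1$, because
$e_p\mid q-1$, and hence (i) applies. Now $b=c_h=1$ and
$o(h,0,j)=f/(f,j)$. For each $h$, this takes each value $d\mid f$
exactly $\phi(d)$ times.
\end{proof}

\begin{rem} \label{fix2}
The expression printed in \cite[Theorem~10.1]{HK} is the right side of
(ii) plus $\frac1f\sum_{d\mid f}\phi(d)R_d$. Here, with
$Q=p^{n_Fe_0f/d}$, $g=(p-1,d)$, and $g'=(p^2-1,d)$,
\[
R_d=\frac{Q-1}{2(p-1)}\cdot
\begin{cases}
(g^2-g)(Q-1)+(g'-g)(Q+1)&\text{if }p\nmid d,\\[.1cm]
g^2(Q-1)+g'(Q+1)+\dfrac{2(Q/p-1)}{p+1}&\text{if }p\mid d.
\end{cases}
\]
The term $R_d$ vanishes if $(d,p^3-p)=1$ and is positive otherwise. So
the printed formula is correct precisely when $(f,p^3-p)=1$. Its
failure can be seen independently of our proof. Let $F$ be the
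unramified quadratic extension of $\Q_3$, and take $f=3$ and $e=9$.
Then the printed expression is an integer plus $76/3$.
\end{rem}

\begin{rem}
Summing our formulas over $f$ gives $51+21+2+1=75$ classes of
extensions of $\Q_3$ of degree $6$, and $753+41+1=795$ classes of
degree $9$. Both totals agree with the table in \cite[\S1]{GJK}.
\end{rem}

\begin{rem}
If $f_p\nmid f$ or $e_p\nmid e_0$, then Theorem~\ref{reduction},
Corollary~\ref{ak}, and Krasner's general formula determine
$\fI(F,f,e)$ for every $m$, still without class field theory. The
remaining cases of Monge's theorem require $|X_M[p^k]|$ for
$\zeta_p\in M$ and $k\ge2$. They lie outside the range of \cite{HK},
and we do not reprove them.
\end{rem}

\end{document}
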